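\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\lip}{\mathsf{Lip}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Active Regression of Single-Index Models without Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In active regression of a single-index model, one is given a matrix $A\in\R^{n\times d}$ and a Lipschitz function $f$, and must nearly minimize $\norm{f(Ax)-b}_p$ after reading few entries of $b$. Li and Tai proved that $\tilde O(d^{1\vee\frac p2}/\eps^{2\vee p})$ entries suffice for a $(1+\eps)$-approximation with a small additive error. We give a short, elementary proof of their theorem. The idea is to compute the label-free part of the loss exactly and to sample only a clipped cross term. The proof needs no chaining, covering numbers or subspace embeddings, and it removes all logarithmic factors for every $p>1$. For $1<p\le2$, the resulting bound $O(d/\eps^2)$ matches their lower bound.
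\end{abstract}

\section{Introduction}

Active regression models the situation in which data points are free and labels are costly. In the linear case, one knows $A\in\R^{n\times d}$ and wants to minimize $\norm{Ax-b}_p$ to within a factor of $1+\eps$ while reading few entries of $b\in\R^n$. For $p=2$, Chen and Price~\cite{CP19} showed that $O(d/\eps)$ entries are enough. For $p=1$, the bound $\tilde O(d/\eps^2)$ was obtained in~\cite{CD21,PPP21}, and general $p$ was treated by Musco et al.~\cite{MMWY22}.

The single-index model replaces $Ax$ by $f(Ax)$, where an $L$-Lipschitz function $f$ acts on each coordinate. Gajjar, Hegde and Musco~\cite{GHM23} showed that $\poly(d)$ queries can no longer give a purely multiplicative error. One therefore asks for an $\hat x$ with
\begin{equation}\label{eq:intro}
\norm{f(A\hat x)-b}_p^p\le C\bigl(\norm{f(Ax^*)-b}_p^p+\eps L^p\norm{Ax^*}_p^p\bigr),
\end{equation}
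where $x^*$ is an optimal solution. For $p=2$ and a constant $C$, they achieved this with $\tilde O(d^2/\eps^4)$ queries, and Gajjar et al.~\cite{COLT24} reduced the number to $\tilde O(d/\eps^2)$. Li and Tai~\cite{LT25} then obtained $C=1+\eps$ for all $p\ge1$ with $O(d^{1\vee\frac p2}/\eps^{2\vee p}\cdot\poly\log(d/\eps))$ queries. Recently, In, Li, Tai and Wu~\cite{ILTW26} extended their method to an unknown $f$, at the price of factors of $\log n$.

These proofs are long. The one in~\cite{LT25} combines the $\ell_p$ subspace embedding theorem with Dudley's integral, whose entropy estimates rest on dual Sudakov minoration and the duality of covering numbers. It then locates $\hat x$ through about $\log\log(1/\eps)$ rounds of bootstrapping, and removes the dependence on $n$ through a second sampling stage with its own analysis. The proof in~\cite{ILTW26} retains both the chaining and the bootstrapping. We show that all of these steps can be dropped after a change in the objective that the algorithm minimizes.

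As in these works, the cost of an algorithm is its number of queries, and its last step is an explicit, possibly nonconvex, minimization that makes no further queries. Section~\ref{sec:correct} explains why an exact solver is not essential.

\subsection{Problem Definition}

Fix $p\ge1$, and let $\lip_L$ be the class of $L$-Lipschitz functions $f:\R\to\R$ with $f(0)=0$. An algorithm receives $A\in\R^{n\times d}$, $f\in\lip_L$ and $\eps\in(0,1)$, and may query entries of a fixed unknown $b\in\R^n$. Write
\[
\ell(x):=\norm{f(Ax)-b}_p^p,\qquad \opt:=\min_{x\in\R^d}\ell(x),
\]
and let $x^*$ be a minimizer with the least $\norm{Ax^*}_p$. With probability at least $0.9$, the output $\hat x$ must satisfy
\begin{equation}\label{eq:goal}
\ell(\hat x)\le\opt+\eps\bigl(\opt+L^p\norm{Ax^*}_p^p\bigr).
\end{equation}
The question is how many queries this takes, in terms of $d$ and $\eps$.

\subsection{Our Results}

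We prove the main theorem of Li and Tai \cite[Theorem~1]{LT25} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $p\ge1$. Given $A\in\R^{n\times d}$, $f\in\lip_L$ and $\eps\in(0,1)$, a randomized algorithm can make
\[
O\biggl(\frac{d^{1\vee\frac p2}}{\eps^{2\vee p}}\biggr)\quad\text{if }p>1,
\qquad\qquad
O\biggl(\frac{d}{\eps^2}\log(2d)\log^2\frac2\eps\biggr)\quad\text{if }p=1
\]
non-adaptive queries to $b$ and return an $\hat x\in\R^d$ such that, with probability at least $0.9$,
\begin{equation}\label{eq:main}
\ell(\hat x)\le\ell(x)+\eps\bigl(\ell(x)+L^p\norm{Ax}_p^p\bigr)\qquad\text{for all }x\in\R^d.
\end{equation}
In particular, \eqref{eq:goal} holds. The implied constants depend only on $p$.
\end{theorem}

By the $\Omega(d/\eps^2)$ lower bound of \cite[Theorem~2]{LT25}, the query complexity for each $1<p\le2$ is therefore $\Theta(d/\eps^2)$. For $p>2$ and $d\gtrsim\log(d/\eps)$, our bound is within a factor $O(\log^{p/2}(d/\eps))$ of the lower bound in~\cite{ILTW26}.

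Our algorithm samples by Lewis weights, as that of~\cite{LT25} does, but it minimizes a different objective, which involves all $n$ rows of $A$. We make no claim about the minimizer of their objective. The proof uses three classical facts, which we state in Section~\ref{sec:prelim} and reprove in Appendix~\ref{sec:appendix}. Beyond elementary inequalities, the only result used without proof is Khintchine's inequality.

\section{Proof Overview}

Let $L=1$ in this section.

\paragraph{General Observations}
Earlier algorithms sample the whole loss. Even when $b=0$, their uniform error bounds must therefore say that the sample preserves $\norm{f(Ax)}_p^p$ for all $x$ in a ball. This is a nonlinear subspace embedding, and it is the reason for chaining. However, $\norm{f(Ax)}_p^p$ involves no labels, so there is no need to estimate it. For $p=2$,
\[
\ell(x)=\norm{f(Ax)}_2^2+\norm b_2^2-2\inner{f(Ax)}{b}.
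\]
The first term is known and the second does not depend on $x$, so we sample only the third. Its $i$-th summand is a $2\abs{b_i}$-Lipschitz function of $(Ax)_i$. The contraction principle then removes $f$, and the Cauchy--Schwarz inequality bounds the expected error of $m$ samples by $O(\sqrt{d/m}\,\norm b_2R)$, uniformly over $\norm{Ax}_2\le R$. We can afford the factor $\norm b_2$, since $\norm b_p^p\lesssim\opt+\norm{Ax^*}_p^p$ for every $p$.

\paragraph{Clipping}
For general $p$, the cross term between a prediction $t$ and a label $v$ is $\abs{t-v}^p-\abs t^p-\abs v^p$. If $p\le2$, its slope in $t$ is $O(\abs v^{p-1})$ everywhere, and contraction applies as before. If $p>2$, the slope grows like $\abs v\abs t^{p-2}$. But once $\abs t>\abs v/\eps$, the cross term is only $O(\eps\abs t^p)$, so we may clip $t$ at this level. In the normalization given by Lewis weights, we also have $\abs t\le\sqrt d$ on the unit ball. The geometric mean of these two bounds gives
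\[
\bigl(\abs v\abs t^{p-2}\bigr)^2\le\abs v^p\bigl(\sqrt d/\eps\bigr)^{p-2}.
\]
The sample size $d/\eps^2$ is thus multiplied by $(\sqrt d/\eps)^{p-2}$ and becomes $d^{p/2}/\eps^p$.

\paragraph{Regularized Regression}
Summing over dyadic radii gives an error of $O(\eps)(\norm b_p^p+\norm{Ax}_p^p)$ at all $x\in\R^d$ simultaneously. We regularize by a multiple of $\eps\norm{Ax}_p^p$ that cancels the second term at $\hat x$. No bound on $\norm{A\hat x}_p$ is then needed, so there is no bootstrapping. The number of rows never enters the estimates, so one sampling stage is enough.

\paragraph{Origins of the Ideas}
The regularizer comes from~\cite{COLT24,LT25}. Computing a proxy exactly and sampling only the correction is the difference estimator of survey sampling~\cite{CSW76}. It is applied to loss functions in prediction-powered and active inference~\cite{PPI23,ZC24}, and our proxy is the loss with all labels set to zero. Contraction followed by duality in the Lewis position is Talagrand's argument for $\ell_1$ embeddings~\cite{Tal90,CP15}, which was adapted to active linear $\ell_1$ regression in~\cite{CD21,PPP21}. Our case $p<2$ follows that pattern. The clipping mirrors a step in~\cite{MMWY22,LT25}, where coordinates with very large residuals are set aside. Our contribution is to show that the clipped cross term brings the single-index problem, for every $p$, within reach of contraction.

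\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
The rows of $A$ are $a_1^\top,\dots,a_n^\top$. We write $\vee$ and $\wedge$ for maximum and minimum, and $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $p$. For a probability vector $\pi\in\R^n$, let $\norm y_{\pi,q}=(\sum_i\pi_i\abs{y_i}^q)^{1/q}$, which is nondecreasing in $q$. Throughout, $i_1,\dots,i_m$ are independent indices with law $\pi$, and $\sigma_1,\dots,\sigma_m$ are independent uniform signs that are also independent of the indices. We set $0^0=1$.

\paragraph{Lewis Weights}
We use Lewis's change of density~\cite{Lew78} in the following form. The numbers $d\pi_i$ are the $\ell_p$ Lewis weights of $A$.

\begin{lemma}\label{lem:lewis}
Let $A\in\R^{n\times d}$ have rank $d$ and no zero row. There are a probability vector $\pi$ with positive entries and vectors $u_1,\dots,u_n\in\R^d$ such that
\begin{enumerate}[label=(\alph*),nosep]
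\item $\norm{u_i}_2^2=d$ for all $i$, and $\sum_i\pi_iu_iu_i^\top=I$;
\item for every $x\in\R^d$ there is a $\theta\in\R^d$ with $\pi_i^{-1/p}a_i^\top x=\inner{u_i}{\theta}$ for all $i$.
\end{enumerate}
\end{lemma}

\paragraph{Symmetrization and Contraction}
The next lemma combines Lemma~6.3 and Theorem~4.12 of Ledoux and Talagrand~\cite{LT91}.

\begin{lemma}\label{lem:contraction}
Let $0\in T\subseteq[-\tau,\tau]^n$. For each $i$, let $\phi_i$ be $c_i$-Lipschitz on $[-\tau,\tau]$ with $\phi_i(0)=0$. Then
\[
\E\sup_{y\in T}\abs[\bigg]{\frac1m\sum_{j=1}^m\phi_{i_j}(y_{i_j})-\sum_{i=1}^n\pi_i\phi_i(y_i)}
\le\frac4m\E\sup_{y\in T}\abs[\bigg]{\sum_{j=1}^m\sigma_jc_{i_j}y_{i_j}}.
\]
\end{lemma}

\paragraph{Moments of Sums}
For $p<2$ we also need a standard version of Rosenthal's inequality~\cite{Ros70}.

\begin{lemma}\label{lem:rosenthal}
Let $\xi_1,\dots,\xi_m$ be i.i.d.\ bounded symmetric real random variables and let $s\ge2$. Then
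\[
\E\abs[\Big]{\sum_j\xi_j}^s\le3^s\max\bigl\{(sm\E\xi_1^2)^{s/2},\ s^sm\E\abs{\xi_1}^s\bigr\}.
\]
\end{lemma}

\section{Upper Bound}

\subsection{Algorithm}

Assume for now that $L=1$ and that $A$ has rank $d$ and no zero row. Define the cross term and its clipped version by
\[
g(t,v):=\abs{t-v}^p-\abs t^p-\abs v^p,\qquad h(t,v):=g(\bar t,v),
\]
where $\bar t$ is the point of $[-\abs v/\eps,\abs v/\eps]$ nearest to $t$. Note that $h(0,v)=h(t,0)=0$ and that $h(\lambda t,\lambda v)=\lambda^ph(t,v)$ for $\lambda>0$. Our estimate of $\ell(x)-\norm b_p^p$ is
\begin{equation}\label{eq:estimator}
\hat\ell(x):=\norm{f(Ax)}_p^p+\frac1m\sum_{j=1}^m\frac{h\bigl(f(a_{i_j}^\top x),b_{i_j}\bigr)}{\pi_{i_j}}.
\end{equation}
With $N=\lceil\log_2(2/\eps)\rceil$, we choose the parameters
\begin{equation}\label{eq:m}
(s,\delta)=\begin{cases}(2+\ln d,\ \eps/N)&p=1,\\[2pt] (\frac p{p-1},\ \eps)&p>1,\end{cases}
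\qquad\quad
m=\begin{cases}\lceil sd/\delta^2\rceil&1\le p<2,\\[2pt] \lceil d^{p/2}/\eps^p\rceil&p\ge2.\end{cases}
\end{equation}
The constant $\kappa=\kappa(p)$ in Algorithm~\ref{alg:main} is the one from Lemma~\ref{lem:uniform} below.

\begin{algorithm}[ht]
\caption{Active Regression by Sampling the Cross Term}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE a matrix $A$, a function $f\in\lip_1$, an accuracy $\eps\in(0,1)$, query access to $b$
\STATE Take $\pi$ from Lemma~\ref{lem:lewis} and $m$ from \eqref{eq:m}
\STATE Draw $i_1,\dots,i_m$ independently from $\pi$ and query $b_{i_1},\dots,b_{i_m}$
\STATE Return a minimizer $\hat x$ of $\hat\ell(x)+\kappa\eps\norm{Ax}_p^p$ over $x\in\R^d$
\end{algorithmic}
\end{algorithm}

The following lemma collects what we need about $h$. Since it shows that $h(\cdot,v)$ is bounded and continuous, the objective is continuous and tends to infinity with $\norm x_2$. Hence $\hat x$ exists.

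\begin{lemma}\label{lem:scalar}
For all $t,v\in\R$ and $\tau>0$, the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $\abs{h(t,v)}\lesssim\eps^{1-p}\abs v^p$ and $\abs{g(t,v)-h(t,v)}\lesssim\eps\abs t^p$.
\item On $[-\tau,\tau]$, the Lipschitz constant of $h(\cdot,v)$ is $\lesssim\abs v^{p-1}$ if $p<2$, and is $\lesssim\abs v^{p-1}+\abs v^{p/2}(\tau/\eps)^{p/2-1}$ if $p\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\abs{g(t,v)}\le p\abs v(\abs t+\abs v)^{p-1}+\abs v^p\lesssim\abs v(\abs t\vee\abs v)^{p-1}$. Applying this at $\bar t$ gives the first bound. The second is trivial unless $\abs v<\eps\abs t$. In that case both $\abs{g(t,v)}$ and $\abs{g(\bar t,v)}$ are $\lesssim\abs v\abs t^{p-1}\le\eps\abs t^p$.

(b) The map $t\mapsto\bar t$ is $1$-Lipschitz, so it suffices to bound the Lipschitz constant of $g(\cdot,v)$ on the interval $\abs t\le\tau\wedge(\abs v/\eps)$. For $p=1$ it is at most $2$. For $p>1$,
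\[
\partial_tg(t,v)=p\bigl(\psi(t-v)-\psi(t)\bigr),\qquad\text{where }\psi(t)=\sgn(t)\abs t^{p-1}.
\]
If $p<2$, then $\psi$ is H\"older continuous with $\abs{\psi(t-v)-\psi(t)}\le2\abs v^{p-1}$. If $p\ge2$, the mean value theorem gives $\abs{\partial_tg(t,v)}\lesssim\abs v^{p-1}+\abs v\abs t^{p-2}$, and we substitute $\abs t\le\tau\wedge(\abs v/\eps)\le(\tau\abs v/\eps)^{1/2}$.
\end{proof}

\subsection{Equivalent Statement}\label{sec:equiv}

The assumptions above cost nothing. The cases $L=0$ and $A=0$ are trivial, and otherwise we divide $f$ and $b$ by $L$. Deleting the zero rows of $A$ subtracts a nonnegative constant from $\ell$, which only strengthens \eqref{eq:main}. Keeping only a basis among the columns of $A$ leaves the set of vectors $Ax$ unchanged and does not increase $d$.

It now suffices to show that, with probability at least $0.9$, the output of Algorithm~\ref{alg:main} satisfies
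\begin{equation}\label{eq:equiv}
\ell(\hat x)\le\ell(x)+2\kappa\eps\bigl(\norm b_p^p+\norm{Ax}_p^p\bigr)\qquad\text{for all }x\in\R^d.
\end{equation}
Indeed, $\abs{f(t)}\le\abs t$ gives $\norm b_p^p\le2^{p-1}(\ell(x)+\norm{Ax}_p^p)$. The error term in \eqref{eq:equiv} is therefore at most $2^{p+1}\kappa\eps(\ell(x)+\norm{Ax}_p^p)$. Running the algorithm with accuracy $\eps/(2^{p+1}\kappa)$ yields \eqref{eq:main}, and \eqref{eq:m} gives the stated number of queries.

\subsection{Correctness}\label{sec:correct}

The theorem follows from a single uniform estimate, which we prove in Section~\ref{sec:concentration}.

\begin{lemma}\label{lem:uniform}
There is a $\kappa\ge1$, depending only on $p$, such that with probability at least $0.9$,
\[
\abs[\big]{\hat\ell(x)+\norm b_p^p-\ell(x)}\le\kappa\eps\bigl(\norm b_p^p+\norm{Ax}_p^p\bigr)\qquad\text{for all }x\in\R^d.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
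Apply Lemma~\ref{lem:uniform} at $\hat x$, then the minimality of $\hat x$, and then Lemma~\ref{lem:uniform} at $x$:
\begin{align*}
\ell(\hat x)&\le\hat\ell(\hat x)+\kappa\eps\norm{A\hat x}_p^p+(1+\kappa\eps)\norm b_p^p\\
&\le\hat\ell(x)+\kappa\eps\norm{Ax}_p^p+(1+\kappa\eps)\norm b_p^p\\
&\le\ell(x)+2\kappa\eps\bigl(\norm b_p^p+\norm{Ax}_p^p\bigr).
\end{align*}
This is \eqref{eq:equiv}.
\end{proof}

Up to a change of constants, this argument tolerates an additive error of $\eps\max_j\abs{b_{i_j}}^p\le\eps\norm b_p^p$ in the minimization. If all queried labels vanish, then $0$ is an exact minimizer. Otherwise, Lemma~\ref{lem:scalar} gives a ball containing the minimizers and a Lipschitz constant for the objective on that ball, both in terms of known quantities. A finite grid search can therefore replace the exact solver.

\subsection{Concentration Bounds}\label{sec:concentration}

If $b=0$, then $\hat\ell=\ell$ and there is nothing to prove. Otherwise, let $B=\norm b_p$ and replace $b$, $x$ and $f$ by $b/B$, $x/B$ and $t\mapsto f(Bt)/B$. This leaves $\pi$ unchanged, keeps $f$ in $\lip_1$, and divides both sides of Lemma~\ref{lem:uniform} by $B^p$. We may thus assume that $\norm b_p=1$. Define
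\[
\Err(x):=\abs[\bigg]{\frac1m\sum_{j=1}^m\frac{h\bigl(f(a_{i_j}^\top x),b_{i_j}\bigr)}{\pi_{i_j}}-\sum_{i=1}^nh\bigl(f(a_i^\top x),b_i\bigr)},
\qquad
\Delta(R):=\sup_{\norm{Ax}_p\le R}\Err(x).
\]

\begin{lemma}\label{lem:ball}
For every $R\ge1$, we have $\E\Delta(R)\lesssim\delta R^{1\vee\frac p2}$.
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lem:uniform}}

Since $\ell(x)=\norm{f(Ax)}_p^p+\norm b_p^p+\sum_ig(f(a_i^\top x),b_i)$, Lemma~\ref{lem:scalar}(a) and $\abs{f(t)}\le\abs t$ give
\[
\abs[\big]{\hat\ell(x)+\norm b_p^p-\ell(x)}\lesssim\Err(x)+\eps\norm{Ax}_p^p.
\]
If $k\ge0$ is the least integer with $\norm{Ax}_p\le2^k$, then $1+\norm{Ax}_p^p\ge2^{(k-1)p}$. Consequently,
\[
\E\sup_{x\in\R^d}\frac{\Err(x)}{1+\norm{Ax}_p^p}\le2^p\sum_{k\ge0}2^{-kp}\E\Delta(2^k).
\]
By Markov's inequality, it remains to show that the sum is $\lesssim\eps$.

If $p>1$, then $\delta=\eps$ and $p>1\vee\frac p2$, so Lemma~\ref{lem:ball} bounds the sum by a constant times $\eps$ times a convergent geometric series. If $p=1$, Lemma~\ref{lem:scalar}(a) gives $\abs{h(t,b_i)}\lesssim\abs{b_i}$, and hence $\E\Delta(R)\lesssim\norm b_1=1$ for every $R$. Using Lemma~\ref{lem:ball} for $k<N$ and this bound for $k\ge N$, the sum is $\lesssim N\delta+2^{-N}\le2\eps$.\qed

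\subsubsection{Proof of Lemma~\ref{lem:ball}}

We pass to the coordinates of Lemma~\ref{lem:lewis}. Let
\[
\beta_i=\pi_i^{-1/p}b_i,\qquad y_i=\pi_i^{-1/p}a_i^\top x=\inner{u_i}{\theta},\qquad
\phi_i(t)=h\bigl(\pi_i^{-1/p}f(\pi_i^{1/p}t),\ \beta_i\bigr),
\]
and let $T$ be the bounded set of vectors $y$ arising from $\norm{Ax}_p\le R$. Then $\norm\beta_{\pi,p}=1$, and $\norm y_{\pi,p}\le R$ on $T$. By homogeneity, $\phi_i(y_i)=h(f(a_i^\top x),b_i)/\pi_i$.

The map $t\mapsto\pi_i^{-1/p}f(\pi_i^{1/p}t)$ lies in $\lip_1$ and so sends each interval $[-\tau,\tau]$ into itself. Thus $\phi_i(0)=0$, and $\phi_i$ obeys the Lipschitz bound of Lemma~\ref{lem:scalar}(b) with $v=\beta_i$. Choose $\tau$ with $T\subseteq[-\tau,\tau]^n$, and let $c_i$ be the expression in that bound. Lemma~\ref{lem:contraction} gives
\begin{equation}\label{eq:linear}
\E\Delta(R)\lesssim\frac1m\E\sup_{y\in T}\abs[\bigg]{\sum_{j=1}^m\sigma_jc_{i_j}y_{i_j}}.
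\end{equation}
The sum on the right is linear in $y$ and does not involve $f$.

\paragraph{Case of $p\ge2$}
For $y\in T$, Lemma~\ref{lem:lewis}(a) gives $\norm\theta_2=\norm y_{\pi,2}\le R$, and hence $\abs{y_i}\le\sqrt dR$. We take $\tau=\sqrt dR$. Since $\sqrt d/\eps\le m^{1/p}$,
\[
c_i=\abs{\beta_i}^{p-1}+\abs{\beta_i}^{\frac p2}\bigl(\sqrt dR/\eps\bigr)^{\frac p2-1}
\le\abs{\beta_i}^{p-1}+\abs{\beta_i}^{\frac p2}R^{\frac p2-1}m^{\frac12-\frac1p}.
\]
Let $W=\sum_j\abs{\beta_{i_j}}^p$, so that $\E W=m$. As $2p-2\ge p$, we have $(\sum_j\abs{\beta_{i_j}}^{2p-2})^{1/2}\le W^{1-1/p}$. The triangle inequality and Jensen's inequality now yield
\[
\E\Bigl(\sum_jc_{i_j}^2\Bigr)^{\frac12}\le\E W^{1-\frac1p}+R^{\frac p2-1}m^{\frac12-\frac1p}\E W^{\frac12}\le2R^{\frac p2-1}m^{1-\frac1p}.
\]
The sum in \eqref{eq:linear} equals $\inner{\sum_j\sigma_jc_{i_j}u_{i_j}}{\theta}$, and averaging over the signs gives $\E_\sigma\norm{\sum_j\sigma_jc_{i_j}u_{i_j}}_2^2=d\sum_jc_{i_j}^2$. By the Cauchy--Schwarz inequality,
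\[
\E\Delta(R)\lesssim\frac{R\sqrt d}{m}\E\Bigl(\sum_jc_{i_j}^2\Bigr)^{\frac12}\le2R^{\frac p2}\frac{\sqrt d}{m^{1/p}}\le2\eps R^{\frac p2}.
\]

\paragraph{Case of $1\le p<2$}
Here $s\ge2$ and $c_i=\abs{\beta_i}^{p-1}$, so $\sum_i\pi_ic_i^s=1$. (For $p=1$, every $c_i$ equals $1$.) By Lemma~\ref{lem:lewis}(a), the symmetric matrix $K_{ki}=\inner{u_k}{u_i}$ satisfies
\begin{equation}\label{eq:kernel}
\abs{K_{ki}}\le d,\qquad\sum_i\pi_iK_{ki}^2=d,\qquad y_i=\sum_k\pi_kK_{ki}y_k\quad\text{for }y\in T.
\end{equation}
Let $s'=s/(s-1)$. We claim that $\norm y_{\pi,s'}\le eR$ on $T$. For $p>1$ this is clear, as $s'=p$. For $p=1$, \eqref{eq:kernel} gives $\norm y_\infty\le dR$, so $\norm y_{\pi,s'}\le\norm y_\infty^{1/s}\norm y_{\pi,1}^{1-1/s}\le d^{1/s}R\le eR$. Put $z_k=\sum_j\sigma_jc_{i_j}K_{ki_j}$. By \eqref{eq:kernel} and H\"older's inequality,
\begin{equation}\label{eq:holder}
\abs[\Big]{\sum_j\sigma_jc_{i_j}y_{i_j}}=\abs[\Big]{\sum_k\pi_ky_kz_k}\le eR\norm z_{\pi,s}\qquad\text{for all }y\in T.
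\end{equation}

For each $k$, the numbers $\pi_iK_{ki}^2/d$ form a probability vector in $i$. Let $\mu_k=\sum_i(\pi_iK_{ki}^2/d)\,c_i^s$, and note that $\sum_k\pi_k\mu_k=\sum_i\pi_ic_i^s=1$. The summands $\xi_j=\sigma_jc_{i_j}K_{ki_j}$ of $z_k$ satisfy
\[
\E\xi_1^2\le d\mu_k^{2/s}\qquad\text{and}\qquad\E\abs{\xi_1}^s\le d^{s-1}\mu_k,
\]
by Jensen's inequality and by $\abs{K_{ki}}\le d$, respectively. Lemma~\ref{lem:rosenthal} and $m\ge sd$ give
\[
\E\abs{z_k}^s\le3^s(smd)^{\frac s2}\max\Bigl\{1,\ s\Bigl(\frac{sd}m\Bigr)^{\frac s2-1}\Bigr\}\mu_k\le3^ss\,(smd)^{\frac s2}\mu_k.
\]
Averaging over $k$ with weights $\pi_k$, we obtain $\E\norm z_{\pi,s}\le(\E\norm z_{\pi,s}^s)^{1/s}\le3s^{1/s}\sqrt{smd}\le5\sqrt{smd}$. Together with \eqref{eq:linear} and \eqref{eq:holder}, this shows that $\E\Delta(R)\lesssim R\sqrt{sd/m}\le\delta R$.\qed

\section{Conclusion}

Once the label-free part of the loss is computed exactly, active regression of a single-index model reduces by contraction to a moment bound for a random linear form. This recovers the upper bound of Li and Tai, removes its logarithmic factors for $p>1$, and, with their lower bound, determines the query complexity up to a constant for each $1<p\le2$. We do not know whether any logarithmic factor is necessary for $p=1$. The contraction step uses that $f$ is fixed, so a comparably short treatment of unknown link functions~\cite{COLT24,ILTW26} would need a further idea.

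\appendix

\section{Omitted Proofs in Section~\ref{sec:prelim}}\label{sec:appendix}

The three arguments below are standard.

\begin{proof}[Proof of Lemma~\ref{lem:lewis}]
Consider $\Phi(M)=\frac1p\sum_i\norm{Ma_i}_2^p-\ln\abs{\det M}$ on invertible $d\times d$ matrices. Since the $a_i$ span $\R^d$, the sum is at least a positive multiple of $\norm M^p$, while $\abs{\det M}\le\norm M^d$ in the operator norm. So the sublevel sets of $\Phi$ are bounded and stay away from the singular matrices, and $\Phi$ has a minimizer $M$. Let $v_i=Ma_i\ne0$. Differentiating $\Phi((I+tH)M)$ at $t=0$ gives $\sum_i\norm{v_i}_2^{p-2}v_i^\top Hv_i=\operatorname{tr}H$ for every $H$. That is,
\[
\sum_i\norm{v_i}_2^{p-2}v_iv_i^\top=I,\qquad\text{and so}\qquad\sum_i\norm{v_i}_2^p=d.
\]
Now take $\pi_i=\norm{v_i}_2^p/d$, $u_i=\sqrt d\,v_i/\norm{v_i}_2$ and $\theta=d^{\frac1p-\frac12}(M^\top)^{-1}x$.
\end{proof}

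\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Let $X_y=\sum_j\sigma_j\phi_{i_j}(y_{i_j})$. Write $\sum_i\pi_i\phi_i(y_i)$ as the expected average over an independent copy of the sample, apply Jensen's inequality, and swap the two $j$-th indices whenever $\sigma_j=-1$. This bounds the left-hand side by $\frac2m\E\sup_y\abs{X_y}$. Since $X_0=0$ and $X$ is symmetric, this is at most $\frac4m\E\sup_yX_y$.

For any bounded $G:T\to\R$ and any $i$,
\begin{align*}
\sup_y\bigl(G(y)+\phi_i(y_i)\bigr)+\sup_{y'}\bigl(G(y')-\phi_i(y'_i)\bigr)
&\le\sup_{y,y'}\bigl(G(y)+G(y')+c_i\abs{y_i-y'_i}\bigr)\\
&=\sup_y\bigl(G(y)+c_iy_i\bigr)+\sup_{y'}\bigl(G(y')-c_iy'_i\bigr),
\end{align*}
where the equality holds by the symmetry between $y$ and $y'$. Conditioning on everything except $\sigma_j$, we see that replacing $\phi_{i_j}(y_{i_j})$ by $c_{i_j}y_{i_j}$ in the $j$-th summand does not decrease the expected supremum. Do this for $j=1,\dots,m$ in turn.
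\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rosenthal}]
Let $r=s/2\ge1$, $V=\sum_j\xi_j^2$ and $V'=V-\xi_1^2$. Khintchine's inequality states that $\E\abs{\sum_j\sigma_jt_j}^s\le(s\sum_jt_j^2)^{s/2}$ for real numbers $t_j$ and $s\ge2$. By symmetry, it gives $\E\abs{\sum_j\xi_j}^s\le s^r\E V^r$.

We have $V\le(1+\frac1r)V'$ if $\xi_1^2\le V'/r$, and $V\le(r+1)\xi_1^2\le s\xi_1^2$ otherwise. Hence $V^{r-1}\le e(V')^{r-1}+s^r\abs{\xi_1}^{s-2}$. Since $V'\le V$ and $V'$ is independent of $\xi_1$, Jensen's inequality gives
\[
\E V^r=m\E\bigl[\xi_1^2V^{r-1}\bigr]\le em\,(\E\xi_1^2)\,(\E V^r)^{1-\frac1r}+s^rm\E\abs{\xi_1}^s.
\]
One of the two terms on the right is at least $\frac12\E V^r$. Therefore
\[
\E V^r\le\max\bigl\{(2em\E\xi_1^2)^r,\ 2s^rm\E\abs{\xi_1}^s\bigr\},
\]
and the lemma follows because $2e\le9$.
\end{proof}

\end{document}
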